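\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\seg}[2]{\overline{#1\,#2}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Covering Subcurves under the Fr\'echet Distance:\\ Near-Linear Time in the Plane and Limits of Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
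In the set cover formulation of subtrajectory clustering, a polygonal curve with $n$ vertices has to be covered by subcurves, each within Fr\'echet distance $\Delta$ of a center curve with at most $\ell$ vertices. Let $k$ be the least number of centers for which this is possible. When the centers are line segments, we compute $O(k\log k)$ centers of radius $(1+\eps)\Delta$ in $\Ot(n)$ expected time in the plane, and in $\Ot(nk)$ expected time in every fixed dimension. For arbitrary $\ell$ we compute $O(k\log n)$ centers of radius $(3+\eps)\Delta$ in $\Ot(nk\ell)$ expected time, which is at most $\Ot(n^2)$. These bounds do not depend on the arclength or on any assumption about the input. The best previous bound of this kind was $\Ot(n^2\ell+\sqrt{k}\,n^{5/2})$, for $O(k\log n)$ centers of radius $4\Delta$. We also show that, when $\ell$ is part of the input, no polynomial-time algorithm achieves constant factors for both the radius and the number of centers unless $\mathrm{P}=\mathrm{NP}$. Unless NP has quasi-polynomial algorithms, one of the two factors must be at least a fixed power of $\log n$.
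\end{abstract}

\section{Introduction}

Recorded movement, whether of vehicles, animals or human limbs, usually arrives as one long sequence of positions. The recurring patterns in this sequence are not marked. A clustering algorithm therefore has to decide where a pattern begins and ends while it decides which patterns are alike. Akitaya, Br\"uning, Chambers and Driemel~\cite{ABCD} formalized this task, known as subtrajectory clustering, as a set cover problem under the Fr\'echet distance. Br\"uning, Conradi and Driemel~\cite{BCD} gave the first approximation algorithm for it whose running time does not depend on the arclength of the input. Their cubic bound has since been lowered, but not below $n^{5/2}$. We bring it down to near-quadratic in general, and to near-linear for segment centers in the plane. We also reduce the radius of the clusters, and we show that the growing factor in the number of clusters cannot be avoided in general.

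\subsection{Preliminaries}

A \emph{polygonal curve} with $n$ vertices is a map $P\colon[1,n]\to\RR^d$ that is affine between consecutive integers. We write $P[a,b]$ for the subcurve from $a$ to $b$, traversed backwards if $a>b$. The directed segment from $p$ to $q$ is $\seg pq$; it may be a single point. The length of a segment $Q$ is $|Q|$. The \emph{Fr\'echet distance} $d_F(P,Q)$ is the least $r$ for which $P$ and $Q$ have continuous monotone reparametrizations that stay within distance $r$ of each other. Such a pair of reparametrizations is a \emph{matching}. Two curves are \emph{within} $r$ of each other if $d_F\le r$. Recall that $d_F(\seg pq,\seg{p'}{q'})=\max(\|p-p'\|,\|q-q'\|)$.

The \emph{$r$-free space} of $P$ and $Q$ is the set of pairs $(s,x)$ with $\|P(s)-Q(x)\|\le r$. We call $s$ the abscissa and $x$ the height. The integer grid lines cut the parameter rectangle into cells, which form columns and rows. We use the following facts, due to Alt and Godau~\cite{AG}. The free space is convex in each cell. For $a\le b$ and $x\le y$, we have $d_F(P[a,b],Q[x,y])\le r$ exactly if a monotone free path leads from $(a,x)$ to $(b,y)$. Finally, take a set of free points on the left and bottom boundary that meets each cell side in an interval. The points reachable from it by monotone free paths can be computed in constant time per cell. In each cell they form at most two intersections of the free space with a quadrant. We call this computation \emph{forward propagation}, and its mirror image \emph{backward propagation}.

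\paragraph{Computational model.} We use a real RAM with square roots and random numbers. Section~\ref{sec:plane} also rounds numbers to a grid. The dimension $d$ and the parameter $\eps\in(0,1]$ are constants, and the hidden constants depend on them. The notation $\Ot(\cdot)$ hides powers of $\log n$, and $\log k$ stands for $\max(1,\log_2k)$.

\subsection{Problem definition}

The input is a polygonal curve $P$ with $n$ vertices in $\RR^d$, an integer $\ell$ with $2\le\ell\le n$, and a radius $\Delta>0$. We refer to parameters $t\in[1,n]$ as points. A curve $Q$ \emph{$r$-covers} $t$ if $d_F(P[a,b],Q)\le r$ for some interval $[a,b]$ containing $t$. An \emph{$r$-covering} is a set of curves with at most $\ell$ vertices each, called \emph{centers}, such that every point is $r$-covered by a center. Throughout, $k$ is the size of a smallest $\Delta$-covering, and the \emph{optimal centers} are the members of one fixed such covering. Cutting $P$ into subcurves with $\ell$ vertices shows that $k\ell\le3n$.

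\begin{definition}[\cite{BCD}]
An \emph{$(\alpha,\beta)$-approximate solution} is an $\alpha\Delta$-covering of size at most $\beta k$.
\end{definition}

The triangle inequality and the restriction of a matching give two facts that we use freely.

\begin{observation}\label{obs:basic}
Let $Q$ $r$-cover $t$ with the interval $[a,b]$. Every curve within $r'$ of $Q$ $(r+r')$-covers $t$ with the same interval. Every subcurve of $Q$ that contains a point matched to $t$ $r$-covers $t$ with a subinterval of $[a,b]$.
\end{observation}

\subsection{Related work}

Buchin et al.~\cite{BBGLL} studied how to find a single large cluster of subtrajectories, for which Gudmundsson and Wong~\cite{GW} proved a conditional cubic lower bound. Agarwal et al.~\cite{AFMNPT} proposed a facility location objective. For the covering problem, Table~\ref{tab:results} lists the known approximation algorithms.

The algorithms of Akitaya et al.~\cite{ABCD} and of Br\"uning et al.~\cite{BCD} use the weight doubling method of Br\"onnimann and Goodrich~\cite{BG}. Akitaya et al.\ also obtain radius $3\Delta$, by simplifying one member of each cluster, for a variant with prescribed breakpoints. Their running time for this variant is at least quartic in the number of breakpoints, which for our problem grows with the arclength. Conradi and Driemel~\cite{CD23} and van der Hoog, van der Horst and Ophelders~\cite{HHO} use the greedy set cover algorithm. The latter reduce the radius to $4\Delta$ and the number of candidate centers to $\Ot(n^2)$. The strongest result we know is that of Conradi and Driemel~\cite{CD25}, who speed up the greedy algorithm by sweeping through these candidates. The three greedy algorithms are deterministic.

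The exact problem is NP-hard~\cite{ABCD}, and the related $(k,\ell)$-center problem for whole curves is hard to approximate within small factors of the radius~\cite{BDGHKLS}. We know of no earlier hardness result that tolerates an arbitrary constant factor in the radius.

\begin{table}[t]
\centering
\begin{tabular}{lllll}
\hline
Source & Centers & $\alpha$ & $\beta$ & Running time\\
\hline
\cite{ABCD} & any $\ell$ & $19$ & $O(\ell^2\log(k\ell))$ & polynomial in $n$ and $\lambda/\Delta$\\
\cite{BCD} & $\ell=2$ & $11$ & $O(\log k)$ & $\Ot(k^2n+kn^3)$\\
\cite{BCD} & $\ell=2$ & $12$ & $O(\log k)$ & $\Ot(nk^3\log^4(\lambda/\Delta))$\\
\cite{CD23} & any $\ell$ & $11$ & $O(\log n)$ & $\Ot(kn^4\ell+n^4\ell^2)$\\
\cite{HHO} & any $\ell$ & $4$ & $O(\log n)$ & $\Ot(kn^3)$\\
\cite{CD25} & any $\ell$ & $4$ & $O(\log n)$ & $\Ot(n^2\ell+\sqrt k\,n^{5/2})$\\
\hline
Theorem~\ref{thm:segments} & $\ell=2$, $d=2$ & $1+\eps$ & $O(\log k)$ & $\Ot(n)$\\
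Theorem~\ref{thm:segments} & $\ell=2$ & $1+\eps$ & $O(\log k)$ & $\Ot(nk)$\\
Theorem~\ref{thm:general} & any $\ell$ & $3+\eps$ & $O(\log n)$ & $\Ot(nk\ell)\subseteq\Ot(n^2)$\\
\hline
\end{tabular}
\caption{Algorithms for $(\alpha,\beta)$-approximate solutions. Here $\lambda$ is the arclength of $P$.}
\label{tab:results}
\end{table}

\subsection{Our contribution}

Our first result concerns segment centers, the setting of the main theorem of~\cite{BCD}.

\begin{theorem}\label{thm:segments}
For $\ell=2$, a $(1+\eps,O(\log k))$-approximate solution can be computed in $\Ot(nk)$ expected time and space. For $\ell=d=2$, it can be computed in $\Ot(n)$ expected time and space.
\end{theorem}

In the plane this running time is optimal up to logarithmic factors. Replacing optimal centers by their edges, as in~\cite{BCD}, extends the theorem to any $\ell$ with $\beta=O(\ell\log(k\ell))$. Our second result avoids the factor $\ell$.

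\begin{theorem}\label{thm:general}
For any $\ell$, a $(3+\eps,O(\log n))$-approximate solution can be computed in $\Ot(nk\ell)$ expected time and space.
\end{theorem}

Randomness affects only the running time; the bounds on radius and size always hold. It is natural to ask whether $\beta$ can be made constant, and whether radius $(1+\eps)\Delta$ is attainable with small $\beta$ for all $\ell$. Both answers are negative.

\begin{theorem}\label{thm:hard}
Let $d=2$ and let $\ell$ be part of the input. No polynomial-time algorithm computes $(\alpha,\beta)$-approximate solutions in any of the following cases.
\begin{enumerate}
\item[(a)] $\alpha$ and $\beta$ are arbitrary constants, unless $\mathrm{P}=\mathrm{NP}$.
\item[(b)] $\alpha=\beta=(\log n)^\gamma$ for a certain absolute constant $\gamma>0$, unless every problem in $\mathrm{NP}$ can be solved in quasi-polynomial time.
\item[(c)] $\alpha<2$ and $\beta=n^{1/5}$, unless $\mathrm{P}=\mathrm{NP}$.
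\end{enumerate}
\end{theorem}

Our main algorithm also doubles weights. It is organized in rounds as proposed by Agarwal and Pan~\cite{AP}, and it finds light points by sampling, as do Chan and He~\cite{CH}. Two ideas make it fast. First, candidates are generated only around points that trigger a weight update, so only $\Ot(k)$ places of the input ever contribute candidates. Second, the $O(k)$ stretches of $P$ that contain many vertices are covered outright. Every remaining stretch has $O(n/k)$ vertices, so that plain free space computations suffice for the updates.

The planar algorithm is different. It snaps the curve to chords of a hierarchy of slabs and simply keeps all maximal chords. A double counting argument, in the spirit of the classical counts of overlapping tubes in the plane~\cite{Cordoba}, shows that each level of the hierarchy contributes only $O(k)$ of them.

\subsection{Roadmap}

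Section~\ref{sec:structure} defines the candidates. Section~\ref{sec:alg} describes the main algorithm. Section~\ref{sec:analysis} analyzes it and proves Theorem~\ref{thm:general} and the first part of Theorem~\ref{thm:segments}. Section~\ref{sec:plane} treats the plane, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. Section~\ref{sec:concl} states what remains open.

\section{Structuring the solution space}\label{sec:structure}

In this section we attach to each point a set of candidates that can replace the optimal center covering it. The main result is Theorem~\ref{thm:candidates}. Put $\delta=\eps\Delta/6$. Fix a set $\Gamma\subset\RR^d$ of constant size such that every vector of norm at most $2\Delta$ is within distance $\delta$ of $\Gamma$.

\subsection{Simplification and blocks}

We use the greedy simplification of Agarwal et al.~\cite{AHMW}, but we allow the segments to end off the curve.

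\begin{lemma}\label{lem:simplify}
In $O(n\log n)$ time one can compute integers $1=i_0<\dots<i_h=n$, called \emph{breakpoints}, and segments $s_1,\dots,s_h$ such that $d_F(s_q,P[i_{q-1},i_q])\le\Delta+\delta$ for all $q$. Moreover, if $P[a,b]$ is within $\Delta$ of a segment, then $[a,b]$ contains at most two breakpoints.
\end{lemma}

\begin{proof}
Accept a pair $i<j$ if $P[i,j]$ is within $\Delta+\delta$ of a segment from a point of $P(i)+\Gamma$ to a point of $P(j)+\Gamma$. This test takes $O(j-i)$ time. It accepts whenever $P[i,j]$ is within $\Delta$ of some segment, and in particular when $j=i+1$. Given $i=i_{q-1}$, doubling followed by bisection finds $j$ such that $(i,j)$ is accepted and either $j=n$ or $(i,j+1)$ is rejected. This takes $O((j-i)\log n)$ time. Set $i_q=j$ and let $s_q$ be the segment found by the test. An interval containing $i_{q-1},i_q,i_{q+1}$ contains $[i_{q-1},i_q+1]$. The pair $(i_{q-1},i_q+1)$ was rejected, so the corresponding subcurve is not within $\Delta$ of a segment.
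\end{proof}

\begin{definition}[Blocks]
Group the intervals $[i_{q-1},i_q]$ into \emph{blocks} of $2\ell$ consecutive intervals; the last block may have fewer. For a block $B$, let $N(B)$ be the union of $B$ and its adjacent blocks, and let $n_B$ be the number of edges of $P$ in $N(B)$. Let $S_B$ be the curve that traverses the segments $s_q$ belonging to $N(B)$ in order, joined by straight links. A curve $r$-covers a point $t$ of $B$ \emph{locally} if it does so with an interval contained in $N(B)$. A point shared by two blocks is treated as two points, one in each block.
\end{definition}

We have $\sum_Bn_B\le3n$. The curve $S_B$ has at most $12\ell$ vertices. It is within $\Delta+\delta$ of the restriction of $P$ to $N(B)$, because both ends of a link are within $\Delta+\delta$ of the same vertex of $P$.

\begin{lemma}\label{lem:local}
If a curve with at most $\ell$ vertices $\Delta$-covers a point, then it does so locally.
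\end{lemma}

\begin{proof}
The interval used is a union of at most $\ell-1$ intervals, each matched to a segment. It thus contains at most $2\ell-2$ breakpoints. An interval that meets $B$ and leaves $N(B)$ contains a full block, and hence $2\ell+1$ breakpoints.
\end{proof}

\subsection{Carriers and candidates}

Candidates will be subcurves of a few \emph{carriers}. We work in one of two settings, each with its own radius $\rho$. For $\ell=2$, let $U_B$ be the set of unit direction vectors of the edges of $S_B$, where an edge of length zero gets an arbitrary direction.

\begin{definition}[Carriers]
Let $t$ be a point of the block $B$. In the \emph{general setting}, $\rho=3\Delta+\delta$, and $\cG(t)$ consists of $S_B$ and its reversal. In the \emph{segment setting}, $\ell=2$ and $\rho=\Delta+2\delta$. Here $\cG(t)$ consists of the segments from $z-\Lambda u$ to $z+\Lambda u$ and their reversals, where $z\in P(t)+\Gamma$, $u\in U_B$, and $\Lambda$ is the arclength of $P$ plus $2\Delta$.
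\end{definition}

In both settings $\cG(t)$ consists of $O(1)$ curves with $O(\ell)$ vertices each.

\begin{definition}[Critical heights]
Consider the $\rho$-free space of $P$ and a carrier $G$. The \emph{critical heights} of $G$ are the integer heights and the following heights for each cell: the smallest and largest height of a free point, of a leftmost free point, and of a rightmost free point.
\end{definition}

There are $O(n\ell)$ critical heights $x_1<\dots<x_g$, and they can be computed in $\Ot(n\ell)$ time. Let $g'$ be the least power of two greater than $g$. Put $x_0=x_1$, and $x_i=x_g$ for $g<i\le g'$. For $j\ge1$, a \emph{node} of level $j$ is an index interval $[p2^j,(p+1)2^j]\subseteq[0,g']$ with $p$ an integer.

\begin{definition}[Candidates]
For each node with midpoint $\mu$ and each index $i$ in it, the carrier $G$ has the \emph{candidate} $G[x_i,x_\mu]$ if $i\le\mu$, and $G[x_\mu,x_i]$ otherwise. We store the candidates of $G$ in an array, ordered by level, then by node, then by $i$. Let $\cB(t)$ be the set of candidates of the carriers in $\cG(t)$.
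\end{definition}

Let $m=O(n\ell\log n)$ be an upper bound on $|\cB(t)|$.

\begin{theorem}\label{thm:candidates}
In both settings the points can be colored with $O(k)$ colors so that the following holds. For every point $t$, the set $\cB(t)$ contains at most eight candidates that together $\rho$-cover locally all points having the color of $t$.
\end{theorem}

\subsection{Analysis and proofs}

The first two lemmas concern the segment setting. They show that a constant fraction of a covering segment is almost parallel to a carrier.

\begin{lemma}\label{lem:direction}
Let $\ell=2$, and let $Q=\seg pq$ be within $2\Delta$ of $P[a,b]$, where $[a,b]\subseteq N(B)$. Then $S_B$ has an edge with direction $u$ such that $\|(q-p)-|Q|u\|\le400\Delta$ and every point of $Q$ is within distance $400\Delta$ of the line through this edge.
\end{lemma}

\begin{proof}
The segment $Q$ is within $4\Delta$ of a subcurve of $S_B$, which has fewer than $24$ edges. So a subsegment of $Q$ of length at least $|Q|/24$ is within $4\Delta$ of a subsegment of one edge. Let $u$ be the direction of this edge and $v$ the vector of the subsegment of $Q$. Then $\|v-\theta u\|\le8\Delta$ for some $\theta\ge0$, and hence $\bigl\|v-\|v\|u\bigr\|\le16\Delta$. Scaling by a factor of at most $24$ gives the first claim. Every point of $Q$ is at distance at most $4\Delta+24\cdot8\Delta$ from the line.
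\end{proof}

Let $R=\lceil400\Delta/\delta\rceil$, a constant. The \emph{parts} of a segment are the $R$ subsegments of equal length into which it can be cut.

\begin{lemma}\label{lem:pivot}
Let $\ell=2$ and $r\le2\Delta$. Let a segment $Q$ $r$-cover the point $t$ of $B$ locally. Then there are a part $\seg pq$ of $Q$, a pair $(z,u)\in(P(t)+\Gamma)\times U_B$, and points $p'=z-\theta u$ and $q'=z+\theta'u$ with $0\le\theta,\theta'\le|Q|$ such that:
\begin{enumerate}
\item[(i)] $\seg pq$ $r$-covers $t$ locally, $\|p-p'\|\le2\delta$ and $\|q-q'\|\le2\delta$;
\item[(ii)] for some $a\le t\le b$ in $N(B)$, the curves $P[a,t]$ and $P[t,b]$ are within $r+2\delta$ of $\seg{p'}z$ and $\seg z{q'}$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_0$ be a point of $Q$ matched to $t$, and let $\seg pq$ be a part containing it. Take $u$ from Lemma~\ref{lem:direction}. The vector $v$ of any subsegment of $\seg pq$ satisfies $\bigl\|v-\|v\|u\bigr\|\le\delta$. Choose $z\in P(t)+\Gamma$ within distance $\delta$ of $z_0$, and put $\theta=\|z_0-p\|$ and $\theta'=\|q-z_0\|$. This gives (i). For (ii), restrict the matching to $\seg p{z_0}$ and to $\seg{z_0}q$, and move the endpoints.
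\end{proof}

The next lemma is the extremal point argument of Br\"uning et al.~\cite{BCD}. We prove it because we need it for local coverage.

\begin{lemma}\label{lem:slide}
For every subcurve $G[x,y]$ of a carrier with $x\le y$, there are at most four curves $G[x',y']$, with $x'$ and $y'$ critical, that together $\rho$-cover locally every point that $G[x,y]$ $\rho$-covers locally. We allow $x'>y'$.
\end{lemma}

\begin{proof}
A \emph{gap} is an open interval between consecutive critical heights. It lies in one row. Suppose that a cell in column $i$ has a free point at a height in a gap. Then it has free points at all heights of the closed gap. Let $l_i(\cdot)$ and $r_i(\cdot)$ be the smallest and largest free abscissa in the cell as functions of the height. The first is convex and the second concave, and the ends of their sets of extrema are critical. So both are monotone on the closed gap. Also, if a vertical grid line is free at a height in a gap, then it is free on the whole closed gap, since the ends of its free interval are critical.

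Let $x^-\le x\le x^+$ be the nearest critical heights, with $x^-=x^+=x$ if $x$ is critical. Define $y^\pm$ likewise. We take all $x'\in\{x^-,x^+\}$ and $y'\in\{y^-,y^+\}$. Consider a monotone free path from $(a,x)$ to $(b,y)$ with $[a,b]\subseteq N(B)$. Let $i\le j$ be columns in $N(B)$ that contain $a$ and $b$. It suffices to match one of the four curves to an interval that contains $[a,b]$ and stays within the columns $i,\dots,j$.

Suppose first that $x$ and $y$ lie in the same gap. By monotonicity we can choose $x'$ and $y'$ with $l_i(x')\le a$ and $r_j(y')\ge b$. Start at $(l_i(x'),x')$, go horizontally until column $j$ is reached, and then go straight to $(r_j(y'),y')$. The original path crosses the grid lines between columns $i$ and $j$ inside the gap, so they are free at height $x'$. By convexity the new path is free. Its height is nondecreasing or nonincreasing, so it gives the required matching.

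Otherwise $x^+\le y^-$. Suppose that $x$ is not critical. If $l_i(x^-)\le a$, prepend the straight segment from $(l_i(x^-),x^-)$ to $(a,x)$. If not, then $l_i(x^+)\le a$. In this case take the first point of the path at height $x^+$, and replace everything before it by a horizontal segment starting at $(l_i(x^+),x^+)$. This segment is free for the same reason as above. The path now starts at a critical height of at most $y^-$. We treat its end symmetrically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:candidates}]
In the general setting, color each point $t$ by an optimal center $c$ that $\Delta$-covers it. By Lemma~\ref{lem:local}, $c$ is within $\Delta$ of a subcurve in $N(B)$, and hence within $2\Delta+\delta$ of a subcurve of $S_B$. In the segment setting, apply Lemma~\ref{lem:pivot} with $r=\Delta$ to such a center, and color $t$ by the resulting part $c=\seg pq$. This uses at most $Rk$ colors. The part is within $2\delta$ of $\seg{p'}{q'}$, which lies on a carrier in $\cG(t)$ because the center has length at most $\Lambda$.

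In both settings, $c$ $\Delta$-covers locally all points of its color, and some carrier $G\in\cG(t)$ has a subcurve within $\rho-\Delta$ of $c$. This subcurve $\rho$-covers these points locally. By Lemma~\ref{lem:slide} we can replace it by four forward subcurves of $G$ or of its reversal with critical ends. Consider one of them, say $G[x_i,x_j]$ with $1\le i\le j\le g$. Let $\mu$ be the index in $[i,j]$ that is divisible by the highest power of two. The node with midpoint $\mu$ contains $i$ and $j$. So $G[x_i,x_j]$ is a union of at most two candidates, and Observation~\ref{obs:basic} completes the proof.
\end{proof}

Let $K^*=O(k)$ be eight times the number of colors.

\section{The main algorithm}\label{sec:alg}

In this section and the next, ``covers'' means ``$\rho$-covers locally'' unless we name a radius.

\subsection{Description of the main algorithm}

We compute the blocks and then call \textsc{Cover}$(K)$, given as Algorithm~\ref{alg:cover}, for $K=1,2,4,\dots$ until a call succeeds. A block is \emph{dense} if $n_B>n/K$, and \emph{sparse} otherwise. There are fewer than $3K$ dense blocks, and we cover each of them by its curve $S_B$. For $K>n$ all blocks are dense and the call succeeds, so $K\le2n$ throughout.

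For the sparse blocks we maintain a \emph{pool} of weighted candidates, in which a curve may appear several times. Initially it holds only a dummy of weight $8K$ that covers nothing. Let $W$ be the total weight of the pool, and let $w(t)$ be the weight of its members that cover $t$. A \emph{draw} picks a member with probability proportional to its weight. The operation \textsc{Update}$(t)$ first inserts the candidates of $\cB(t)$ with weight $1/m$ each. It then doubles the weight of every member of the pool that covers $t$.

\begin{algorithm}[t]
\caption{\textsc{Cover}$(K)$. The constant $c_0$ is sufficiently large.}\label{alg:cover}
\begin{algorithmic}[1]
\State initialize the pool; $s\gets\lceil c_0K\ln n\rceil$; $T\gets6K\ln(8Km)$
\Loop\Comment{one round}
  \For{each sparse block $B$}
    \Loop\Comment{one test}
      \State make $s$ independent draws; find a point $t$ of $B$ covered by the fewest of them
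      \If{at least $s/(8K)$ draws cover $t$} go to the next block\EndIf
      \If{$w(t)>W/(4K)$} start a new round\label{line:abandon}\EndIf
      \State \textsc{Update}$(t)$
      \If{more than $T$ updates have been made in this call} \Return failure\EndIf
      \If{$K$ updates have been made in this round} start a new round\EndIf
    \EndLoop
  \EndFor
  \State draw a final sample $F$\label{line:final}
  \If{$F$ passes the final check} \Return $F\cup\{S_B: B\text{ is dense}\}$\EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

In the general setting, the final sample consists of $s$ draws. The final check verifies that it covers all points of the sparse blocks. Each returned curve has $O(\ell)$ vertices, and we cut it into $O(1)$ curves with at most $\ell$ vertices. In the segment setting, we make $\lceil c_0K\ln(2K)\rceil$ draws and keep one uniformly random part of each. The final check is then made with radius $\rho+4\delta$, and the curves $S_B$ are cut into their edges. Draws of the dummy are discarded from the final sample.

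\subsection{Algorithms for testing the coverage}

\begin{lemma}\label{lem:coverage}
Let $Q$ be a curve with $O(\ell)$ vertices and let $r>0$. The points of a block $B$ that $Q$ $r$-covers locally form a union of $O(\ell n_B)$ intervals, which can be computed in $O(\ell n_B)$ time.
\end{lemma}

\begin{proof}
In the $r$-free space over $N(B)$, propagate forward from the bottom boundary and backward from the top boundary. A point $t$ is covered exactly if some point with abscissa $t$ is reached in both passes. In each cell, the points reached in both passes form at most four convex sets. We project them to the horizontal axis.
\end{proof}

\begin{lemma}\label{lem:query}
Let $G$ be a carrier whose critical heights are known, and let $t$ be a point of $B$. In $\Ot(\ell n_B)$ time one can compute the candidates of $G$ that cover $t$, as a set of disjoint ranges of the candidate array.
\end{lemma}

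\begin{proof}
The set $Z=\{x:\|G(x)-P(t)\|\le\rho\}$ is a union of $O(\ell)$ intervals. A node $[i,j]$ \emph{spans} the heights $[x_i,x_j]$. If its span is disjoint from $Z$, then none of its candidates covers $t$. If its span lies in $Z$, then all of them do, with the interval $[t,t]$. Every other node has a span of positive length that contains a boundary point of $Z$. On each level there are $O(\ell)$ such nodes. Their spans have disjoint interiors, so together they involve $O(\ell)$ rows, counted with multiplicity. Binary search finds these nodes and the $O(\ell)$ runs of nodes between them.

Consider such a node $[i,j]$ with midpoint $\mu$. Take the free space over $N(B)\times[x_i,x_\mu]$, and insert a vertical grid line at $t$. Backward propagation from the top boundary, to the right of this line, finds the points of the line that can reach height $x_\mu$. From these points we propagate backward through the part to the left of the line. The curve $G[x,x_\mu]$ covers $t$ exactly if the second pass reaches a point of height $x$. These heights form $O(1)$ intervals per cell, which we convert to array ranges by binary search and then merge. The candidates $G[x_\mu,x]$ are handled symmetrically. Each of the $O(\log n)$ levels takes $\Ot(\ell n_B)$ time.
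\end{proof}

For each carrier in the pool, we keep the weights in a segment tree with lazy multiplication. Summing a range, doubling a range, and drawing a candidate then take $O(\log n)$ time. To select the carrier in a draw, we keep prefix sums of the total weights of the carriers and rebuild them after each update.

\section{Analysis of the main algorithm}\label{sec:analysis}

\subsection{The number of updates}

An update is made only when $w(t)\le W/(4K)$. The inserted candidates weigh at most $2\le W/(4K)$ after doubling. Hence
\begin{equation}\label{eq:growth}
\text{an update multiplies $W$ by at most } 1+\frac1{2K}.
\end{equation}

\begin{lemma}\label{lem:updates}
If $K\ge K^*$, then \textsc{Cover}$(K)$ does not fail.
\end{lemma}

\begin{proof}
Consider the first update at a point of a given color. It inserts the at most eight candidates of Theorem~\ref{thm:candidates}, which we call the proxies of this color. Every update at a point of this color, including the first, doubles one of them. There are at most $K$ proxies in total. After $j\ge1$ updates, one of them has therefore been doubled at least $j/K$ times. By~\eqref{eq:growth},
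\[
2^{j/K}/m\le W\le8Ke^{j/(2K)}.
\]
Since $\ln2-\frac12>\frac16$, this gives $j<6K\ln(8Km)=T$.
\end{proof}

\subsection{The number of rounds}

The pool contains $O(K\log n)$ carriers, and hence polynomially many candidates in $n$. By Lemma~\ref{lem:coverage}, the points fall into polynomially many \emph{classes} according to the members of the pool that cover them.

Call a test of a block $B$ \emph{accurate} if the following holds for every point $t$ of $B$. If $w(t)>W/(4K)$, then at least $s/(8K)$ draws cover $t$. If $w(t)<W/(16K)$, then fewer than $s/(8K)$ draws cover $t$. By Chernoff bounds, this fails for a given class with probability at most $e^{-s/(48K)}$, whatever happened before the test. A round has at most $n+K$ tests. For large $c_0$, all tests of a round are therefore accurate with probability at least $9/10$.

Suppose that they are. Then the round is not ended in line~\ref{line:abandon}. If it reaches line~\ref{line:final}, each point of a sparse block had $w(t)\ge W/(16K)$ when its block was left. Since then $w(t)$ has not decreased, and $W$ has grown by a factor of at most $\sqrt e<2$ by~\eqref{eq:growth}. So
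\begin{equation}\label{eq:heavy}
w(t)\ge\frac W{32K}\qquad\text{for every point $t$ of a sparse block.}
\end{equation}

For the segment setting we use two standard results. If a family of sets has constant VC-dimension and $0<\eta\le1/2$, then $O(\eta^{-1}\log\eta^{-1})$ independent samples from any finitely supported distribution hit all sets of probability at least $\eta$, with probability at least $1/2$~\cite{HW}. A family has constant VC-dimension if its sets are described by $O(1)$ real parameters and membership can be decided with $O(1)$ arithmetic operations and comparisons~\cite[Theorem~8.4]{AB}.

\begin{lemma}\label{lem:final}
If~\eqref{eq:heavy} holds, then the final check succeeds with probability at least $1/2$.
\end{lemma}

\begin{proof}
In the general setting a class is missed with probability at most $e^{-s/(32K)}$, and a union bound suffices.

In the segment setting, a \emph{range} is given by three points $p^*,z,q^*$. It consists of all segments $\seg pq$ such that $p$ is within distance $2\delta$ of $\seg{p^*}z$ and $q$ is within distance $2\delta$ of $\seg z{q^*}$. The ranges have constant VC-dimension. It suffices to find, for each point $t$ of a sparse block, a range of probability $\Omega(1/K)$ all of whose members $(\rho+4\delta)$-cover $t$ locally.

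Apply Lemma~\ref{lem:pivot} with $r=\rho$ to every member of the pool that covers $t$. Each member yields one of its $R$ parts and one of $O(1)$ pairs $(z,u)$. By~\eqref{eq:heavy}, the parts that belong to some fixed pair $(z,u)$ have total probability $\Omega(1/K)$. Among their points $p'$, let $p^*$ be the farthest from $z$. Define $q^*$ likewise. By Lemma~\ref{lem:pivot}(i), all these parts lie in the range of $p^*,z,q^*$.

Now let $p''\in\seg{p^*}z$ and $q''\in\seg z{q^*}$. By Lemma~\ref{lem:pivot}(ii) and restriction, $\seg{p''}z$ is within $\rho+2\delta$ of a subcurve in $N(B)$ that ends at $t$. Likewise, $\seg z{q''}$ is within $\rho+2\delta$ of one that starts at $t$. As $z$ lies on $\seg{p''}{q''}$, this segment $(\rho+2\delta)$-covers $t$ locally. Every member of the range is within $2\delta$ of such a segment.
\end{proof}

\subsection{Results for general polygonal curves}

\begin{lemma}\label{lem:time}
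A call \textsc{Cover}$(K)$ takes $\Ot(nK\ell)$ expected time and space.
\end{lemma}

\begin{proof}
Whatever happened before, a round has probability at least $\frac9{10}\cdot\frac12$ of making $K$ updates or ending the call. At most $T/K=O(\log n)$ rounds make $K$ updates. So the expected number of rounds is $O(\log n)$.

By Lemma~\ref{lem:coverage} and a sweep over the resulting intervals, a test of $B$ takes $\Ot(K\ell n_B)$ time. In each round, every block has at most one test after which the algorithm goes to the next block. These tests take $\Ot(K\ell\sum_Bn_B)=\Ot(nK\ell)$ time in total, and so does the final check. There are at most $K$ other tests. Each concerns a sparse block, so it takes $\Ot(n\ell)$ time. To compute $w(t)$ and perform \textsc{Update}$(t)$, we set up $O(1)$ new carriers in $\Ot(n\ell)$ time and apply Lemma~\ref{lem:query} to the $O(K\log n)$ carriers of the pool. Since $n_B\le n/K$, this again takes $\Ot(n\ell)$ time. A round therefore takes $\Ot(nK\ell)$ time. The space is dominated by $O(K\log n)$ arrays of size $\Ot(n\ell)$.
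\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general} and of the first part of Theorem~\ref{thm:segments}]
By Lemma~\ref{lem:updates}, the successful call has $K<2K^*=O(k)$. Summing Lemma~\ref{lem:time} over all calls gives the time bound. The dense blocks are $(\Delta+\delta)$-covered by $O(K)$ centers, and the final check guarantees the coverage of the sparse blocks. In the general setting we get $O(k\log n)$ centers of radius $3\Delta+\delta\le(3+\eps)\Delta$. In the segment setting we get $O(k\log k)$ centers of radius $\Delta+6\delta=(1+\eps)\Delta$.
\end{proof}

\section{Algorithm variant for the plane}\label{sec:plane}

Let $d=\ell=2$. The following lemma shrinks a given covering at almost no cost in the radius.

\begin{lemma}\label{lem:shrink}
Let $\Delta+\delta\le r\le\Delta+2\delta$. Let $\cA$ be a set of $O(n\log n)$ segments that together $r$-cover every point locally. In $O(n\log^2n)$ deterministic time one can compute $O(k\log(|\cA|+1))$ segments that together $(r+\delta)$-cover every point locally.
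\end{lemma}

\subsection{Slabs and chords}

We describe the construction for the first coordinate axis. It is carried out a second time with the axes exchanged.

Put $D=2000\Delta$. Mark every multiple of $D$ that is within distance $10D$ of the first coordinate of an endpoint of a segment in $\cA$. Build a balanced binary tree whose leaves are the half-open intervals between consecutive marks. Its depth is $O(\log(|\cA|+1))$. Each vertex of the tree corresponds to an interval of length at least $D$, and we call the vertical strip over this interval a \emph{slab}. For a slab $I$, let $I^+$ be the closed strip obtained by widening $I$ by $D$ on both sides.

A \emph{chord} of $I$ is a segment, in either direction, that joins the two boundary lines of $I^+$ and whose endpoints have second coordinates in $\delta\ZZ$. Slopes are taken in absolute value unless stated otherwise. A chord of $I$ \emph{fits} the point $t$ if $P(t)\in I$ and the chord $(r+\delta)$-covers $t$ locally. The curve $P$ lies in the root slab, so the endpoints of a chord of the root are too far from $P$ for it to fit any point.

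\begin{lemma}\label{lem:chords}
Chords have the following properties.
\begin{enumerate}
\item[(i)] Let $P(t)\in I$. If a segment $r$-covers $t$ locally and has no endpoint in $I^+$, then some chord of $I$ fits $t$. If the segment has slope at most $1$, the chord can be chosen with slope at most $5/4$.
\item[(ii)] The lines of two chords that fit the same point enclose an angle of less than $0.005$.
\item[(iii)] For a slab $I$ and a line, only $O(1)$ chords of $I$ of slope at most $2$ have both endpoints within distance $400\Delta$ of the line. They can be listed in constant time.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A point of the segment matched to $t$ lies in $I^+$, so the segment crosses $I^+$. Clip it to $I^+$ and round the second coordinates of the endpoints down to $\delta\ZZ$.

(ii) Let the chords be matched to $[a,b]$ and $[a',b']$ with $b\le b'$. On the first chord, a point matched to $t$ is at distance at least $D-2\Delta$ from the final point. Both of these points are within distance $4\Delta$ of the second chord. So the sine of the angle is at most $8\Delta/(D-2\Delta)$.

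(iii) The strip $I^+$ has width at least $3D$. If there is such a chord, the line therefore has slope at most $3$. Each endpoint is then confined to a vertical interval of length $O(\Delta)$.
\end{proof}

\paragraph{The algorithm.} For each block $B$ we build a list $\cL_B$ of chords, for both axes. A chord of a slab $I$ with parent $J$ is listed if three conditions hold: its slope is at most $2$; the strip $J^+$ contains a vertex of $S_B$; and both its endpoints are within distance $400\Delta$ of the line through one edge of $S_B$. The second condition is met by $O(1)$ slabs at each depth. By Lemma~\ref{lem:chords}(iii), the list has size $O(\log n)$.

For each point $t$ of $B$ and each axis, we look at the listed chords that fit $t$ and select one whose slab is highest in the tree. We \emph{accept} it if its slope is at most $3/2$. If no chord is accepted for $t$, we call $t$ a \emph{corner}. For a corner we select a point of the grid $\Delta\ZZ^2$ that is within distance $\Delta$ of $P(t)$ and within distance $4D$ of a vertex of $S_B$. Lemma~\ref{lem:corner} shows that there is one. We output all accepted chords and all selected grid points, without duplicates.

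By Lemma~\ref{lem:coverage}, the points fitted by one listed chord form $O(n_B)$ intervals. The same holds for the points within distance $\Delta$ of one of the $O(1)$ eligible grid points. A sweep over these intervals makes all selections for $B$ in $O(n_B\log^2n)$ time. With sorting to remove duplicates, the total time is $O(n\log^2n)$. The output $(r+\delta)$-covers every point locally by construction.

\subsection{The size of the output}

\begin{lemma}\label{lem:accept}
Fix an axis. If a chord is accepted for $t$, then no chord of a higher slab, listed or not, fits $t$. If some chord of slope at most $5/4$ fits $t$, then a chord is accepted for $t$.
\end{lemma}

\begin{proof}
In both cases, Lemma~\ref{lem:chords}(ii) shows that all chords fitting $t$ have slope at most $2$. In the second case they have slope at most $3/2$. Let $Q$ be a fitting chord whose slab is highest, and let $J$ be the parent of this slab. Let $B$ be the block of $t$. One of the segments $s_q$ of $S_B$ $(\Delta+\delta)$-covers $t$ locally. No chord of $J$ fits $t$, so $s_q$ has an endpoint in $J^+$ by Lemma~\ref{lem:chords}(i). Together with Lemma~\ref{lem:direction} this shows that $Q$ is listed. Both claims follow.
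\end{proof}

\begin{lemma}\label{lem:corner}
If $t$ is a corner, then every segment that $r$-covers $t$ locally has an endpoint within distance $3D$ of $P(t)$.
\end{lemma}

\begin{proof}
Let $A$ be such a segment. Choose the axis for which $A$ has slope at most $1$, and let $I$ be the leaf containing $P(t)$. By Lemmas~\ref{lem:chords}(i) and~\ref{lem:accept}, $A$ has an endpoint $p$ in $I^+$. If $I$ has width $D$, then $\|p-P(t)\|\le\sqrt2(2D+2\Delta)+2\Delta\le3D$.

Apply this first to a segment $A\in\cA$ that $r$-covers $t$ locally. All multiples of $D$ near the coordinate of $p$ are marked, so $I$ has width $D$. Thus $P(t)$ is within distance $3D$ of an endpoint of a segment in $\cA$. Consequently, the leaf containing $P(t)$ has width $D$ for both axes, and the conclusion holds for every $A$.
\end{proof}

Applied to a segment $s_q$, the lemma shows that every corner finds a grid point. Applied to an optimal center, it shows that every selected grid point is within distance $4D$ of one of $2k$ endpoints. So only $O(k)$ grid points are selected. It remains to count the chords.

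\begin{lemma}\label{lem:count}
Let $I$ be a slab with parent $J$. Let $k_J$ be the number of optimal centers with an endpoint within distance $4\Delta$ of $J^+$. Then $O(k_J)$ distinct chords of $I$ are accepted.
\end{lemma}

\begin{proof}
Let $L$ be the width of $I^+$, and let $\cQ$ be the set of accepted chords of $I$. Their lengths lie between $L$ and $2L$. For each $Q\in\cQ$, fix a point $t$ for which $Q$ is accepted, and a matching of $Q$ to an interval $\sigma\ni t$ with distance at most $r+\delta\le2\Delta$. For each $z$ in the middle third of $Q$, choose $t_z\in\sigma$ matched to $z$. Choose also an optimal center $c$ that $\Delta$-covers $t_z$, with an interval $\sigma_z$. We charge $z$ to $c$ and say that $c$ \emph{serves} $Q$. The points charged to $c$ are within distance $3\Delta$ of $c$. Hence
\begin{equation}\label{eq:charge}
\frac L3\le\sum_{c\text{ serves }Q}\min(2L,\,|c|+6\Delta).
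\end{equation}

We claim that a center $c$ serving $Q$ is one of those counted by $k_J$. Otherwise both ends of the subcurve of $P$ on $\sigma_z$ are at distance more than $3\Delta$ from $J^+$. The subcurve on $\sigma$ stays within distance $2\Delta$ of $J^+$. Both intervals contain $t_z$, so $\sigma\subseteq\sigma_z$. Thus $c$ $\Delta$-covers $t$, and it does so locally by Lemma~\ref{lem:local}. By Lemma~\ref{lem:chords}(i), a chord of $J$ fits $t$. This contradicts Lemma~\ref{lem:accept}.

Next we claim that a center $c$ serves $O(1+L/(|c|+\Delta))$ chords of $\cQ$. Let $c$ serve $Q$ through the point $z$. If $\sigma_z\subseteq\sigma$, then $Q$ passes within distance $3\Delta$ of both endpoints of $c$. As $Q$ has slope at most $3/2$, this confines its signed slope to an interval of length $O(\Delta/(|c|+\Delta))$ that depends only on $c$. Signed slopes of chords are multiples of $\delta/L$, and for each of them only $O(1)$ chords pass this close to an endpoint of $c$. This gives the claimed bound. If $\sigma_z\not\subseteq\sigma$, then $\sigma_z$ contains an end of $\sigma$. So both $z$ and an endpoint of $Q$ are within distance $3\Delta$ of $c$. Since $z$ lies in the middle third, $c$ has positive length and both endpoints of $Q$ are within distance $21\Delta$ of the line through $c$. By Lemma~\ref{lem:chords}(iii) there are $O(1)$ such chords.

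Now sum~\eqref{eq:charge} over $\cQ$. By the two claims, at most $k_J$ centers contribute, and each contributes $O(L)$. So $|\cQ|\,L/3=O(k_JL)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
The slabs of one depth are disjoint and have width at least $D$. So the numbers $k_J$ of one depth sum to $O(k)$. By Lemma~\ref{lem:count}, each of the $O(\log(|\cA|+1))$ depths of the two trees contributes $O(k)$ chords.
\end{proof}

\subsection{Result for the plane}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:segments}]
Run the main algorithm in the segment setting, but only for $K\le\log_2n$. This takes $\Ot(n)$ expected time by Lemma~\ref{lem:time}. If a call succeeds, we are done as before. Otherwise $k=\Omega(\log n)$ by Lemma~\ref{lem:updates}. In this case we apply Lemma~\ref{lem:shrink} to the segments $s_1,\dots,s_h$ with $r=\Delta+\delta$, which gives $O(k\log n)$ segments. We apply it again to these segments with $r=\Delta+2\delta$. The result is a $(\Delta+3\delta)$-covering of size $O(k(\log k+\log\log n))=O(k\log k)$.
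\end{proof}

The two applications of Lemma~\ref{lem:shrink} alone form a deterministic algorithm. It runs in $O(n\log^2n)$ time and has $\beta=O(\log k+\log\log n)$.

\section{Limits of approximation}\label{sec:hard}

In this section $d=2$, $\Delta=1$ and $\alpha\ge1$. Put $C=\lfloor2\alpha\rfloor+1$ and $L=10C$, and let $o$ be the origin. A \emph{spike} of size $h\in\{1,2,3\}$ is the curve with vertices $o,(-hL,0),o$. Its middle vertex is its \emph{tip}. An \emph{occurrence} of a center is a subcurve of $P$ within $\alpha$ of it. Two occurrences of the same center are within $2\alpha<C$ of each other. No occurrence contains $\ell$ complete spikes, since the first coordinate of the center would have to change direction at least $2\ell-1$ times.

\subsection{A reduction from hitting set}

A hypergraph is \emph{$M$-partite} if its vertices are split into classes $1,\dots,M$, and every hyperedge is nonempty and has at most one vertex in each class.

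\begin{lemma}\label{lem:reduction}
Let $H$ be an $M$-partite hypergraph with $N$ vertices whose smallest hitting set has size $\tau\ge1$. In time $(CN)^{O(CM)}$ one can construct $P$ and $\ell$ such that $k\le C\tau+4$, and every $\alpha$-covering of $P$ has size at least $\tau$.
\end{lemma}

We stack $C$ copies of $H$, in the spirit of the layered reduction for asymmetric $k$-center~\cite{Chuzhoy}. A bump of the curve grows by one unit for each copy in which it meets a hyperedge. A covering of radius $1$ can exploit the first unit, while radius $\alpha$ is too small to ignore all $C$ units.

\paragraph{Construction.} For each copy $i\in\{1,\dots,C\}$ and each vertex $v$ of $H$ there is an \emph{item} $(i,v)$. Its \emph{level} is $(i-1)M+j$, where $j$ is the class of $v$. Number the items from $1$ to $CN$. There is also a \emph{root} of level $CM+1$.

The \emph{label} with number $p$ consists of a spike of size $2$, then $p$ spikes of size $1$, then a spike of size $3$. A \emph{leaf} of type $j\in\{1,\dots,N\}$ and height $y\ge0$ is the curve with vertices
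\[
o,\ (jL,0),\ (jL,y),\ (jL,0),\ ((N+1)L,0),\ o.
\]
Its \emph{apex} is the vertex $(jL,y)$. The \emph{word} of an item or of the root is defined recursively. List the words of all items of lower level and one leaf of each type. Concatenate them, with a copy of its own label at the start, at the end, and between any two of them.

Let $\ell$ be the largest number of vertices of the word of an item. We count repeated vertices, so $\ell$ does not depend on the heights. The root gets the number $\ell$, which exceeds $CN$. Hence no occurrence contains a complete label of the root.

The curve $P$ is the word of the root. The \emph{chain} of a leaf of $P$ is the set of items in whose nested words it lies. Every set of items with distinct levels is the chain of exactly one leaf of each type. A chain is \emph{complete in copy $i$} if the vertices $v$ with $(i,v)$ in the chain form a hyperedge. The height of a leaf is the number of copies in which its chain is complete. The recursion has depth $CM+1$ and branching $O(CN)$, which gives the time bound.

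\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
\emph{The upper bound.} Three centers cover all spikes, and the curve $o,((N+1)L,0),o$ covers all leaves of height $0$. For each copy $i$ and each $v$ in a smallest hitting set, we add a center $Q_{i,v}$. It is the word of $(i,v)$, where the height of a leaf is the number of copies below $i$ in which its chain is complete. This number depends only on the position of the leaf within the word.

Consider a leaf of $P$ of positive height, and let $i$ be the highest copy in which its chain is complete. The chain contains an item $(i,v)$ with $v$ in the hitting set. Take the copy of the word of $(i,v)$ that contains the leaf. All leaves in it have the same items in the copies above $i$, so none of their chains is complete in such a copy. Their heights thus exceed the corresponding heights in $Q_{i,v}$ by $0$ or $1$. So this subcurve is within $1$ of $Q_{i,v}$.

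\emph{The lower bound.} Consider an $\alpha$-covering with fewer than $\tau$ centers. We first prove the following.
\begin{quote}
$(*)$ If one occurrence of a center contains a complete label, then every occurrence of this center contains all tips of some copy of that label.
\end{quote}
Match the two occurrences with distance less than $C$. Consider a spike of size $h$ in the label, and the part of the second occurrence that is matched to it. This part starts and ends within distance $C$ of $o$, and its smallest first coordinate is within $C$ of $-hL$. So it contains the tip of a spike of size $h$. It contains no second tip. Otherwise it would visit $o$ between the two tips, and the single spike would have to go below $-L+C$, above $-C$, and below $-L+C$ again in its first coordinate. The second occurrence therefore contains consecutive tips with the same sequence of sizes as the label. Such a sequence appears in $P$ only in copies of this label. This proves $(*)$.

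Call a center $Q$ \emph{labeled} if one of its occurrences contains a complete label. Among all items whose complete label appears in some occurrence of $Q$, let $\phi(Q)$ be one of highest level. By $(*)$, every occurrence of $Q$ meets a copy of the word of $\phi(Q)$. This copy is directly preceded and followed by labels of higher level, and the occurrence contains neither of them completely. So every apex in the occurrence belongs to a leaf whose chain contains $\phi(Q)$.

An occurrence of an unlabeled center meets at most one leaf, because any two leaves are separated by a label. Suppose that one occurrence of such a center contains an apex $(jL,C)$. Then every occurrence contains a point at distance less than $C$ from $(jL,C)$, and such a point lies on a leaf of type $j$. So an unlabeled center covers apexes of height $C$ of at most one type. There are fewer than $\tau\le N$ centers, so for some type $j$ no unlabeled center covers an apex of height $C$.

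There are fewer than $\tau$ items $\phi(Q)$. In each copy we can therefore choose a hyperedge that avoids them. The union of these hyperedges is a chain that is complete in all $C$ copies. The leaf of type $j$ with this chain has height $C$. Its apex is covered neither by a labeled nor by an unlabeled center, a contradiction.
\end{proof}

\subsection{Proof of the lower bounds}

A \emph{label cover} instance is a bipartite graph with sides $U$ and $V$, an alphabet $\Sigma$, and a map $\pi_e\colon\Sigma\to\Sigma$ for each edge $e$. An assignment $f\colon U\cup V\to\Sigma$ satisfies $e=uv$ if $\pi_e(f(u))=f(v)$. We use the following consequence of the PCP theorem and parallel repetition~\cite{ALMSS,Raz,Feige}. Given a 3SAT formula of size $n_0$ and an integer $s\ge1$, one can compute in time $n_0^{O(s)}$ a biregular instance with $|\Sigma|=2^{O(s)}$ that has two properties. If the formula is satisfiable, then some assignment satisfies all edges. Otherwise, no assignment satisfies more than a $2^{-s}$ fraction of them.

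\begin{proof}[Proof of Theorem~\ref{thm:hard}(a) and (b)]
We use the standard passage from label cover to hitting set~\cite{LY}. Replace each vertex of $U$ by $|V|$ copies and each vertex of $V$ by $|U|$ copies, and join all copies of adjacent vertices. This preserves the optimal fraction of satisfied edges. So we may assume that $|U|=|V|=\nu$ and that the graph is regular.

The hypergraph $H$ has the vertex set $(U\cup V)\times\Sigma$. For each edge $e=uv$ and each $A\subseteq\Sigma$, it has the hyperedge
\[
\{(u,a):\pi_e(a)\in A\}\cup\{(v,b):b\notin A\}.
\]
It is $2|\Sigma|$-partite, with one class for each side and letter. An assignment that satisfies all edges is a hitting set, so $\tau\le2\nu$ if the formula is satisfiable.

Conversely, take a hitting set of size $\tau=2\nu g$, and view it as a list of letters for each vertex. For an edge $e=uv$, let $A$ be the list of $v$. The corresponding hyperedge shows that the list of $u$ contains a letter $a$ with $\pi_e(a)\in A$. At most $\nu/4$ lists have more than $8g$ letters. By regularity, at least half of the edges have lists of at most $8g$ letters at both ends. Choosing a random letter from each list thus satisfies an expected fraction of at least $1/(128g^2)$ of the edges. So $\tau\ge2\nu\cdot2^{(s-7)/2}$ if the formula is unsatisfiable.

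By Lemma~\ref{lem:reduction}, an $(\alpha,\beta)$-approximate solution has size between $\tau$ and $\beta(C+4)\tau$. Its size decides satisfiability as soon as $\beta(C+4)<2^{(s-7)/2}$. For constant $\alpha$ and $\beta$, a constant $s$ suffices, and the reduction takes polynomial time. This proves (a).

For (b), take $s=\lceil\log_2\log_2n_0\rceil$ and $\alpha=\beta=(\log n_0)^{1/5}$. The inequality holds for large $n_0$. Now $C$, $|\Sigma|$ and $\log\nu$ are polylogarithmic in $n_0$. So the reduction takes quasi-polynomial time, and $\log n\le(\log n_0)^\kappa$ for an absolute constant $\kappa$. With $\gamma=1/(5\kappa)$ we have $(\log n)^\gamma\le\alpha=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(c)]
Take a graph with vertices $1,\dots,N$, at least one edge, and chromatic number $\chi$. It is NP-hard to approximate $\chi$ within $N^{1-\eta}$ for any constant $\eta>0$~\cite{Zuckerman}.

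Starting at $o$, lay out $4N$ \emph{periods} along the first axis. Each period has one \emph{slot} of width $10$ for each edge of the graph. Let $(X,0)$ be the end of the last slot. The \emph{track} of a vertex $u$ runs from $o$ to $(X,0)$. It is horizontal over each slot and moves vertically at the slot boundaries. Over a slot of the edge $vw$ with $v<w$, its height is $2$ if $u=v$, it is $-2$ if $u=w$, and it is $0$ otherwise. Let $\ell$ be the number of vertices of a track, counting vertical edges of length zero. The curve $P$ traverses all tracks. After each track it follows the return path $(X,0),(X,20),(0,20),o$, and then $\ell$ spikes of size $1$. So $n=O(N^4)$, and an occurrence meets at most one track.

For an independent set, take the curve of the same shape whose height over a slot of $vw$ is $1$ if $v$ is in the set, $-1$ if $w$ is in the set, and $0$ otherwise. It is within $1$ of the track of every member of the set. Two more centers cover the return paths and the spikes. Hence $k\le\chi+2$.

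Now let $\alpha<2$, and suppose that an $\alpha$-covering has fewer than $\chi\le N$ centers. The first coordinate of an endpoint of a center is within distance $2$ of at most two periods. So some period is at distance more than $2$ from all these coordinates. An occurrence that meets a track over this period contains the whole stretch of the track over it. Color each vertex $u$ by a center with such an occurrence on the track of $u$.

Suppose that adjacent vertices $v<w$ get the same color. Their occurrences are within $2\alpha<4$ of each other. The occurrence for $v$ contains the point at height $2$ over the middle of the slot of $vw$ in this period. This point is at distance at least $4$ from the track of $w$, from the return path, and from the spikes, a contradiction. We have thus found a proper coloring with fewer than $\chi$ colors, which is impossible. So an $(\alpha,n^{1/5})$-approximate solution has size between $\chi$ and $O(N^{4/5})\chi$.
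\end{proof}

\section{Conclusions}\label{sec:concl}

For segment centers in the plane, we have obtained near-linear running time together with radius $(1+\eps)\Delta$ and $O(k\log k)$ centers. For centers of arbitrary complexity, we have obtained near-quadratic time and radius $(3+\eps)\Delta$. In that case the best size factor achievable with a constant radius factor lies between $(\log n)^\gamma$ and $O(\log n)$, unless NP has quasi-polynomial algorithms. The hidden constants are large and grow exponentially with $d$; we have not tried to optimize them.

Three questions remain open. First, we do not know whether near-linear time is possible for $d\ge3$. Lemma~\ref{lem:count} relies on the fact that directions in the plane form a one-parameter family. Second, our reductions need large $\ell$, so they do not exclude a constant size factor for segments. Third, for arbitrary $\ell$, the smallest radius factor that admits a polylogarithmic size factor in polynomial time lies between $2$ and $3$, assuming $\mathrm{P}\ne\mathrm{NP}$ and allowing randomization in the upper bound. We have not determined it.

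\end{document}
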